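# A short spectral proof of the REAPER recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a dataset mixes points near a low-dimensional subspace with arbitrary outliers. Lerman, McCoy, Tropp, and Zhang introduced a convex program, REAPER, for estimating the subspace, and they proved a deterministic bound on its error. This note derives their theorem from a single eigenvalue decomposition. The difference between the target projector and any feasible matrix has few positive eigenvalues, and the associated eigenvectors lie within 45° of the target subspace. Given this fact, the proof needs only the triangle and Cauchy–Schwarz inequalities. It also yields a slightly stronger bound.

## 1 Introduction

Subspace models are common in computer vision, text analysis, and genetics, where some observations typically do not follow the model at all. Robust subspace recovery seeks estimators that tolerate these outliers; see [7] for a survey. One of the basic guarantees in the area is the theorem of Lerman, McCoy, Tropp, and Zhang on the REAPER program [8, Thm. 2.1]. This note gives a short, self-contained proof of that theorem.

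### 1.1 Notation and Preliminaries

The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector or the spectral norm of a matrix. For a symmetric matrix, the Schatten 1-norm $\|\cdot\|_{S_1}$ is the sum of the absolute values of the eigenvalues, and $\preccurlyeq$ is the semidefinite order. The orthoprojector onto a subspace $L$ is $\Pi_L$.

Put $\widetilde{x} := x/\|x\|$ for $x \neq 0$ and $\widetilde{0} := 0$. On a matrix, the tilde acts column by column. We set $[a]_+ := \max\{a,0\}$. As an error bound, a fraction with denominator zero means $+\infty$.

### 1.2 The REAPER Problem

Let $\mathcal X$ be a finite multiset in $\mathbb R^D$, and let $1 \le d \le D-1$. REAPER is the convex program

$$
\text{minimize}\quad f(P) := \sum_{x\in\mathcal X}\|(I-P)x\| \quad\text{subject to}\quad P\in\Phi, \tag{1.1}
$$

where $\Phi$ is the set of symmetric matrices with $0\preccurlyeq P\preccurlyeq I$ and $\operatorname{tr}P=d$. A solution $P_\star$ is then rounded to a solution $\Pi_\star$ of

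$$
\text{minimize}\quad \|P_\star-\Pi\|_{S_1} \quad\text{subject to}\quad \Pi \text{ is an orthoprojector of rank } d. \tag{1.2}
$$

The estimated subspace is the range of $\Pi_\star$.

### 1.3 Main Contributions

The hard step in the analysis of (1.1) is to show that the inliers detect every feasible error $\Pi_L-P$. The inliers are informative only about directions in the target subspace $L$, whereas the error is measured on all of $\mathbb R^D$. In [8], this gap is closed by a chain of comparisons among matrix norms and matrix blocks.

We work instead in the eigenbasis of the error. Its positive eigenvalues carry half of its Schatten 1-norm, and each of their eigenvectors has a large component in $L$. So we can test the inliers against these eigenvectors one at a time. The same basis handles the outliers. No perturbed objective, directional derivative, block decomposition, or auxiliary minimization is needed.

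### 1.4 Roadmap

Section 2 states the theorem and proves it with the help of one lemma. Section 3 compares the argument with earlier work. The few lines that establish the lemma form Appendix A.

## 2 Analysis of the REAPER Problem

We first recall the data model and the summary statistics from [8]. Then we state the error bound, comment on it, and prove it.

### 2.1 The Data Model

Table 2.1 lists the ingredients of the model. We make no assumption about the location of any data point.

**Table 2.1.** The In & Out Model of [8].

| Symbol | Meaning |
|---|---|
| $L$ | Target subspace, of dimension $d$ in $\mathbb R^D$ |
| $\mathcal X_{\rm in}$, $\mathcal X_{\rm out}$ | Inliers and outliers, which partition $\mathcal X$ |
| $X_{\rm out}$ | Matrix with one column for each outlier |

### 2.2 Summary Statistics

The *permeance* records how well the inliers cover the directions of $L$, and the *total inlier residual* records how far they stray from $L$:

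$$
\mathcal P(L) := \inf_{u\in L,\ \|u\|=1}\ \sum_{x\in\mathcal X_{\rm in}} |\langle u,\Pi_Lx\rangle|,
\qquad
\mathcal R(L) := \sum_{x\in\mathcal X_{\rm in}}\|\Pi_{L^\perp}x\|.
$$

The *alignment* records linear structure among the outliers:

$$
\mathcal A(L) := \|X_{\rm out}\|\cdot\big\|\widetilde{\Pi_{L^\perp}X_{\rm out}}\big\|.
$$

The *stability statistic* $\mathcal S(L)$ of [8] sets the permeance against the alignment. Our proof produces a variant $\mathcal S_\sharp(L)$, which is at least as large:

$$
\mathcal S(L) := \frac{\mathcal P(L)}{4\sqrt d}-\mathcal A(L),
\qquad
\mathcal S_\sharp(L) := \frac{\mathcal P(L)}{\sqrt{8d}}-\mathcal A(L).
$$

### 2.3 The Error Bound

**Theorem 2.1 (Error Bound for REAPER).** *In the setting of Table 2.1, let $P_\star$ be any solution of (1.1), and let $\Pi_\star$ be any solution of (1.2). Then*

$$
\|\Pi_\star-\Pi_L\|_{S_1}\ \le\ \frac{4\,\mathcal R(L)}{[\mathcal S_\sharp(L)]_+}\ \le\ \frac{4\,\mathcal R(L)}{[\mathcal S(L)-\mathcal R(L)]_+}.
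$$

The proof is in Section 2.4. Three comments relate the statement to the original.

1. The rightmost bound is exactly the conclusion of [8, Thm. 2.1]. The second inequality holds because $\mathcal S_\sharp(L)\ge\mathcal S(L)$ and $\mathcal R(L)\ge0$, so only the first requires proof.

2. When the inliers lie in $L$, recovery is exact as soon as $\mathcal P(L)>\sqrt{8d}\,\mathcal A(L)$. The original condition has $4\sqrt d$ in place of $\sqrt{8d}$. We do not claim that the new constant is optimal.

3. The error never exceeds $2d$. The original bound improves on this value when $\mathcal R(L)<\frac{d}{d+2}\,\mathcal S(L)$. The new bound does so on the wider range $\mathcal R(L)<\frac d2\,\mathcal S_\sharp(L)$.

### 2.4 Proof of Theorem 2.1

Fix $P\in\Phi$, and diagonalize the error in an orthonormal basis $v_1,\dots,v_D$:

$$
\Delta := \Pi_L-P=\sum_{i=1}^D\lambda_i\,v_iv_i^{\mathsf t},
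\qquad J := \{i:\lambda_i>0\}.
$$

**Lemma 2.2 (Spectrum of the Error).** *The positive eigenvalues and their eigenvectors satisfy*

$$
\text{(a)}\ \ \sum_{i\in J}\lambda_i=\tfrac12\|\Delta\|_{S_1};
\qquad
\text{(b)}\ \ |J|\le d;
\qquad
\text{(c)}\ \ \|\Pi_Lv_i\|\ge\tfrac1{\sqrt2}\ \text{ for each } i\in J.
$$

Appendix A contains the proof. We use the lemma to compare $f(P)$ with $f(\Pi_L)=\sum_{x\in\mathcal X}\|\Pi_{L^\perp}x\|$.

**Inliers.** For every $x$, we have $(I-P)x=\Delta\Pi_Lx+(I-P)\Pi_{L^\perp}x$. Since $\|I-P\|\le1$,

$$
\|(I-P)x\|-\|\Pi_{L^\perp}x\|\ \ge\ \|\Delta\Pi_Lx\|-2\,\|\Pi_{L^\perp}x\|.
$$

The $i$th coordinate of $\Delta\Pi_Lx$ in the eigenbasis is $\lambda_i\langle\Pi_Lv_i,\Pi_Lx\rangle$. Keep only the coordinates in $J$. By Cauchy–Schwarz and (b),

$$
\|\Delta\Pi_Lx\|\ \ge\ \frac1{\sqrt d}\sum_{i\in J}\lambda_i\,|\langle\Pi_Lv_i,\Pi_Lx\rangle|.
$$

Sum over the inliers. The definition of the permeance, applied to each vector $\Pi_Lv_i\in L$, followed by (c) and (a), gives

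$$
\sum_{x\in\mathcal X_{\rm in}}\|\Delta\Pi_Lx\|
\ \ge\ \frac{\mathcal P(L)}{\sqrt d}\sum_{i\in J}\lambda_i\,\|\Pi_Lv_i\|
\ \ge\ \frac{\mathcal P(L)}{\sqrt{8d}}\,\|\Delta\|_{S_1}. \tag{2.1}
$$

**Outliers.** Let $y_x := \widetilde{\Pi_{L^\perp}x}$, and let $Y := \widetilde{\Pi_{L^\perp}X_{\rm out}}$ be the matrix with these columns. Since $\|y_x\|\le1$ and $I-P=\Pi_{L^\perp}+\Delta$,

$$
\|(I-P)x\|\ \ge\ \langle y_x,(I-P)x\rangle\ =\ \|\Pi_{L^\perp}x\|+\langle y_x,\Delta x\rangle.
$$

Sum the last term over the outliers, and apply Cauchy–Schwarz in the eigenbasis:

$$
\sum_{x\in\mathcal X_{\rm out}}\langle y_x,\Delta x\rangle
\ =\ \sum_{i=1}^D\lambda_i\,\langle Y^{\mathsf t}v_i,\,X_{\rm out}^{\mathsf t}v_i\rangle
\ \ge\ -\mathcal A(L)\,\|\Delta\|_{S_1}. \tag{2.2}
$$

**Conclusion.** Adding the contributions of all the points and using (2.1) and (2.2), we obtain

$$
f(P)-f(\Pi_L)\ \ge\ \mathcal S_\sharp(L)\,\|P-\Pi_L\|_{S_1}-2\,\mathcal R(L). \tag{2.3}
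$$

Take $P=P_\star$. The left-hand side is nonpositive because $\Pi_L\in\Phi$. We may assume that $\mathcal S_\sharp(L)>0$, since otherwise there is nothing to prove. Thus $\|P_\star-\Pi_L\|_{S_1}\le2\,\mathcal R(L)/\mathcal S_\sharp(L)$. As $\Pi_L$ is also feasible for (1.2),

$$
\|\Pi_\star-\Pi_L\|_{S_1}
\ \le\ \|\Pi_\star-P_\star\|_{S_1}+\|P_\star-\Pi_L\|_{S_1}
\ \le\ 2\,\|P_\star-\Pi_L\|_{S_1}
\ \le\ \frac{4\,\mathcal R(L)}{\mathcal S_\sharp(L)}. \qquad\blacksquare
$$

## 3 Related Work

This section separates what we have inherited from what we have changed. None of the results cited here is used in the proof.

### 3.1 Earlier Analyses of REAPER

The closest work is the original proof [8, Sec. 2.4 and App. A], which builds on the analysis of an earlier relaxation by Zhang and Lerman [11]. We take three things from [8]:

- the plan of proving a growth inequality such as (2.3) directly, without a dual certificate;
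- the outlier estimate (2.2), which is obtained there from a directional derivative and norm duality;
- the triangle inequality that handles the rounding step.

The main difference lies in the inlier estimate (2.1). Its counterpart in [8] has three stages. The first takes a singular value decomposition of $\Delta\Pi_L$ and minimizes a concave function over a simplex, which bounds the inlier sum in terms of the Frobenius norm. The second passes from the Frobenius norm to the Schatten 1-norm of $\Delta\Pi_L$. The third splits $\Delta$ into four blocks and compares their norms to get from $\Delta\Pi_L$ to $\Delta$. Lemma 2.2 and one use of Cauchy–Schwarz replace all three stages.

The treatment of noise is also shorter. The original introduces a second objective function and controls its distance from $f$ in a separate lemma. Here, the bound $\|I-P\|\le1$ suffices. This is also what removes $\mathcal R(L)$ from the denominator.

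Beinert and Steidl [1] adapt the original argument, including its concavity step, to a regularized form of REAPER. Kueng and Tropp [5] apply the theorem to matrix factorization, and Maunu, Yu, and Lerman [9] use the REAPER guarantee to study private algorithms. Related statistics govern nonconvex methods [6, 10], for which the theorems are different. We know of no earlier proof of the REAPER theorem that proceeds through the eigenvectors of the error.

### 3.2 Precedents for the Spectral Lemma

The facts in Lemma 2.2 are classical in nature. The compression of $\Delta$ to $L$ is positive semidefinite, and its compression to $L^\perp$ is negative semidefinite. A 45° bound for the spectral subspaces of such matrices is part of the $\tan2\Theta$ theorem of Davis and Kahan [3] and its extension by Kostrykin, Makarov, and Motovilov [4]. When $P$ is itself a projector, the calculation in Appendix A holds with equality and reflects the familiar geometry of two subspaces [2]. Our contribution is to observe that this angle bound yields the inlier estimate for REAPER at once.

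## Appendix A. Proof of Lemma 2.2

**(a)** The eigenvalues of $\Delta$ sum to $\operatorname{tr}\Pi_L-\operatorname{tr}P=0$. Hence the positive ones account for half of $\sum_i|\lambda_i|$.

**(b)** The quadratic form $\langle w,\Delta w\rangle$ is positive definite on $\operatorname{span}\{v_i:i\in J\}$. On $L^\perp$, it equals $-\langle w,Pw\rangle\le0$. These two subspaces therefore meet only at zero, so $|J|+(D-d)\le D$.

**(c)** Let $i\in J$, and abbreviate $v=v_i$, $\lambda=\lambda_i$, and $c=\|\Pi_Lv\|^2=\langle v,\Pi_Lv\rangle$. The eigenvalue equation reads $Pv=\Pi_Lv-\lambda v$. The constraint $0\preccurlyeq P\preccurlyeq I$ implies $P^2\preccurlyeq P$, so

$$
0\ \le\ \langle v,Pv\rangle-\|Pv\|^2\ =\ (c-\lambda)-(c-2\lambda c+\lambda^2)\ =\ \lambda\,(2c-1-\lambda).
$$

Since $\lambda>0$, it follows that $c\ge(1+\lambda)/2\ge1/2$. $\qquad\blacksquare$
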